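\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\NOR}{\mathrm{NOR}}
\newcommand{\NAND}{\mathrm{NAND}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}

\title{A Short Proof of the Multiparty Lower Bound for Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chattopadhyay and Ada that turns high approximate degree into high randomized communication complexity in the $k$-party `Number on the Forehead' model. It consists of one induction with the Cauchy--Schwarz inequality, followed by Cauchy's estimate for the coefficients of a polynomial. It also removes the factors $2^{2^k}$ and $2^{k-1}$ from the theorem.

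As a separate application of the method, we obtain a lower bound of $\Omega(\sqrt n/2^k)$ for Disjointness. The best earlier bound we know of is Sherstov's $\Omega(\sqrt n/(k2^k))$.
\end{abstract}

\section{Introduction}

In the `Number on the Forehead' model of Chandra, Furst and Lipton \cite{CFL83}, each of $k$ players sees every input but one. The discrepancy method of Babai, Nisan and Szegedy \cite{BNS92} gives strong lower bounds in this model, but only logarithmic ones for Disjointness. The first polynomial bounds for general protocols with three or more players were found by Chattopadhyay and Ada \cite{CA08} and, independently, by Lee and Shraibman \cite{LS09}. Both extend Sherstov's pattern matrix method \cite{She11}. The proof in \cite{CA08} obtains a witness of high approximate degree by linear programming duality. It bounds the discrepancy of the masked witness by studying the overlaps among $2^{k-1}$ copies of it, following \cite{Cha07}, and then applies the generalized discrepancy method.

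Sherstov later raised the bound for Disjointness to $\Omega((n/4^k)^{1/4})$ \cite{She12} and then to $\Omega(\sqrt n/(k2^k))$ \cite{She14}. Rao and Yehudayoff \cite{RY15} simplified the proof of the latter. These arguments rest on a discrepancy bound for XORs of Disjointness instances, whose proof follows subinstances of random sizes through an induction. The square-root bound needs a further argument from approximation theory.

Our proof of the theorem of \cite{CA08} needs neither a dual witness nor that discrepancy bound. It uses only independent uniform choices, and it quotes no result beyond the partition of a protocol's inputs into cylinder intersections.

\subsection{Our Main Result}

We use the notation of \cite{CA08}. Given $x,y^1,\ldots,y^{k-1}\in\{0,1\}^n$, list in order the bits of $x$ at the positions where every $y^j$ has a one, and pad with zeros to length $n$. Call this string $x\Leftarrow y^1,\ldots,y^{k-1}$. For $g:\{0,1\}^n\to\{-1,1\}$ put
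\[ G^g_k(x,y^1,\ldots,y^{k-1})=g(x\Leftarrow y^1,\ldots,y^{k-1}). \]
Thus $\DISJ_k=G_k^{\NOR}$. We write $R^\epsilon_k$ for randomized $k$-party complexity with success probability at least $1/2+\epsilon$. Logarithms are in base two.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k\ge2$ and $\delta+2\epsilon>1$, and suppose that $f:\{0,1\}^m\to\{-1,1\}$ has $\delta$-approximate degree $d\ge1$. If $n\ge\big(\frac{21(k-1)}{d}\big)^{k-1}m^k$ and $f':\{0,1\}^n\to\{-1,1\}$ satisfies $f'(z0^{n-m})=f(z)$ for all $z$, then
\[ R^\epsilon_k(G^{f'}_k)\ \ge\ d+\log(\delta+2\epsilon-1). \]
\end{theorem}

The main theorem of \cite{CA08} has $2^{2^k}e$ in place of $21$, and $d/2^{k-1}$ in place of $d$ in the conclusion. Since $2^{2^k}e>21$, it follows for every $k\ge2$. The point of Theorem~\ref{thm:main} is its proof: composition theorems with smaller $n$ can be found in \cite{She12,She14}. In Section~\ref{sec:sharp}, which is not needed for the Main Theorem, we apply the same method directly to Disjointness and get $\Omega(\sqrt n/2^k)$.

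\subsection{Proof Overview}

There are three steps. First, we hide each input bit of $f$ at the end of a path of random pointers in a tree. Averaging the output of a protocol over these trees gives a polynomial $p$ that approximates $f$. Second, we show that if the protocol is cheap, then $p$ is not too large at complex points whose coordinates have modulus $4$. This is the Forest Lemma. It rests on the fact that two pointers out of a root select subtrees that are either equal or independent. Third, by Cauchy's estimate, the part of $p$ of degree $d$ and above is negligible on the Boolean cube. Deleting it leaves an approximation to $f$ of degree less than $d$.

Several of these ideas are borrowed. Averaging a protocol and truncating the resulting polynomial goes back to Razborov \cite{Raz03}. Sherstov \cite{She12} does this for many players, and his is the closest earlier proof. We also take from it the form of the induction, in which each Cauchy--Schwarz step in the style of \cite{BNS92} removes a player and doubles the number of instances. Pointer trees, their embedding in Disjointness, and induction from trees to their subtrees appear in the work of Viola and Wigderson \cite{VW09} on one-way protocols.

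Our contribution is to run the induction on the complex values of $p$ instead of on its individual Fourier coefficients. This treats all coefficients at once and avoids the loss from adding up their absolute values. That saving is what makes a construction as plain as a tree sufficient.

\section{Preliminaries}

\subsection{Protocols and Cylinder Intersections}

An input has $k$ parts, and player $j$ sees all but the $j$th. The players share random coins and write bits on a blackboard. Once the coins are fixed, the blackboard determines the output in $\{-1,1\}$. The cost is the largest number of bits written.

A \emph{cylinder intersection} is a product of $k$ functions with values in $\{0,1\}$, the $j$th of which does not depend on the $j$th part. For $k=1$ it is a constant. Multiplying two cylinder intersections, or fixing some of the variables of one, again gives a cylinder intersection.

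The inputs on which a deterministic protocol produces a given transcript form a cylinder intersection \cite{BNS92}. So at cost $c$ its output is a signed sum of at most $2^c$ cylinder intersections $\phi$. Averaging over the coins, the \emph{expected output} $P$ of a randomized protocol of cost $c$ satisfies
\begin{equation}\label{eq:protocol}
\Big|\sum_X P(X)\lambda(X)\Big|\le 2^c\max_\phi\Big|\sum_X\phi(X)\lambda(X)\Big|
\end{equation}
for every complex-valued function $\lambda$ on the inputs. If the protocol computes $F$ with probability at least $1/2+\epsilon$, then $|P-F|\le1-2\epsilon$ everywhere.

\subsection{Approximation Degree and Truncation}

The \emph{$\delta$-approximate degree} of $f$ is the least degree of a real polynomial that is within $\delta$ of $f$ at every Boolean point. We identify an input bit $b$ of $f$ with the sign $(-1)^b$, which does not affect degrees.

Suppose that a polynomial $q(w)=\sum_j a_jw^j$ has modulus at most $K$ on the complex circle $|w|=4$. The mean of $q(w)w^{-j}$ on this circle is $a_j$, so $|a_j|\le K4^{-j}$. This is Cauchy's estimate, and it gives
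\begin{equation}\label{eq:tail}
\sum_{j\ge d}|a_j|\le\tfrac43\,K\,4^{-d}.
\end{equation}

\section{Masking With Pointer Trees}

\subsection{The Masking Scheme}

Fix a positive integer $\ell$. A \emph{pointer tree} of height $h$ is a complete $\ell$-ary tree of height $h$ in which every internal node points to one of its children and every leaf is labelled with a sign. Its \emph{value} $v(\cdot)$ is the label reached by following the pointers from the root.

A \emph{forest} $T=(T_1,\ldots,T_m)$ is a sequence of pointer trees of height $h$. Its \emph{level} $j$, for $0\le j\le h$, consists of the pointers or labels at depth $j$ in all the trees. We regard $T$ as an input for $h+1$ players, with one level on each forehead. In a random forest all pointers and labels are uniform and independent, so the values $v(T_i)$ are independent uniform signs.

\begin{lemma}\label{lem:mask}
Let $n\ge m\ell^{k-1}$ and $f'(z0^{n-m})=f(z)$ for all $z$. A protocol for $G_k^{f'}$ yields one, with the same cost and error, for $f(v(T_1),\ldots,v(T_m))$ on forests of height $k-1$.
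\end{lemma}

\begin{proof}
Assign the first $m\ell^{k-1}$ positions to the leaves, tree by tree, and let all strings be zero elsewhere. Let $x$ list the labels. Let $y^j$ have a one at a leaf exactly when the $j$th edge on the path from the root to that leaf is a pointer. Each string is determined by its own level, so every player can form the strings it is meant to see. A leaf has a one in every $y^j$ exactly when the pointers lead to it. Hence $x\Leftarrow y^1,\ldots,y^{k-1}$ consists of the $m$ values followed by $0^{n-m}$.
\end{proof}

\subsection{Complex Weights and Cylinder Intersections}

\begin{lemma}[Forest Lemma]\label{lem:forest}
Let $h,m\ge0$, and let $z_1,\ldots,z_m$ be complex numbers of modulus $4$. Every cylinder intersection $\phi$ on forests of $m$ trees of height $h$ satisfies
\begin{equation}\label{eq:forest}
\Big|\bE_T\,\phi(T)\prod_{i=1}^m\big(1+z_iv(T_i)\big)\Big|^2\le\Big(1+\frac{16h}{\ell}\Big)^m .
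\end{equation}
\end{lemma}

\begin{proof}
We use induction on $h$, for all $m$ at once. If $h=0$, then $\phi$ is constant and the factors are independent with mean $1$.

Let $h\ge1$ and put $B=1+16(h-1)/\ell$. Split $T$ into the root pointers $s\in[\ell]^m$ and the forest $U=(U_{i,a})_{i\in[m],a\in[\ell]}$ of subtrees below the roots, so that $v(T_i)=v(U_{i,s_i})$. Write $\phi(T)=\phi_0(U)\psi_s(U)$, where $\phi_0$ is the factor that ignores the root pointers. For each $s$, the product $\psi_s$ of the other factors is a cylinder intersection on $U$. By Cauchy--Schwarz over $U$, the left side of \eqref{eq:forest} is at most
\[ \bE_U\Big|\bE_s\,\psi_s(U)\prod_i\big(1+z_iv(U_{i,s_i})\big)\Big|^2=\bE_{s,t}\,H(s,t), \]
where $t$ is an independent copy of $s$ and
\[ H(s,t)=\bE_U\,\psi_s(U)\psi_t(U)\prod_i\big(1+z_iv(U_{i,s_i})\big)\big(1+\overline{z_i}\,v(U_{i,t_i})\big). \]

Fix $s$ and $t$, and suppose that they differ in $r$ places. The indices with $s_i\ne t_i$ contribute $2r$ factors, which belong to $2r$ distinct trees of height $h-1$. However we fix the other trees, $\psi_s\psi_t$ is a cylinder intersection on these $2r$ trees. By induction, the average of $\psi_s\psi_t$ times these factors has modulus at most $(B^{2r})^{1/2}=B^r$.

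Each index with $s_i=t_i$ contributes $|1+z_iv(U_{i,s_i})|^2$, which depends only on a tree that we fixed. These factors are nonnegative and independent, with mean $1+|z_i|^2=17$. Averaging over the fixed trees therefore gives $|H(s,t)|\le B^r\,17^{m-r}$.

Finally, the events $s_i=t_i$ are independent with probability $1/\ell$, and $B\ge1$. Hence
\[ \bE_{s,t}|H(s,t)|\le\Big(\Big(1-\frac1\ell\Big)B+\frac{17}{\ell}\Big)^m\le\Big(B+\frac{16}{\ell}\Big)^m=\Big(1+\frac{16h}{\ell}\Big)^m.\qedhere \]
\end{proof}

\section{The Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=R^\epsilon_k(G_k^{f'})$, $h=k-1$ and $\ell=\lceil20hm/d\rceil$. Since $d\le m$, we have $\ell\le21hm/d$, and so $m\ell^h\le n$. Let $P(T)$ be the expected output of the protocol of cost $c$ given by Lemma~\ref{lem:mask}, and define the real polynomial
\[ p(z)=\bE_T\,P(T)\prod_{i=1}^m\big(1+z_iv(T_i)\big). \]
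Let $p_j$ be its homogeneous part of degree $j$.

Fix $z\in\{-1,1\}^m$. The product equals $2^m$ if the values of the trees are $z$, and $0$ otherwise. Thus $p(z)$ is the average of $P$ over the forests with values $z$, and
\[ |f(z)-p(z)|\le1-2\epsilon. \]
For complex $w$ with $|w|=4$, inequality \eqref{eq:protocol} and the Forest Lemma give
\[ \Big|\sum_jp_j(z)w^j\Big|=|p(wz)|\le2^ce^{8hm/\ell}\le2^ce^{2d/5}\le2^c(3/2)^d. \]
By \eqref{eq:tail}, and because $d\ge1$,
\[ \sum_{j\ge d}|p_j(z)|\le\tfrac43\,2^c(3/8)^d\le2^{c-d}. \]
So $\sum_{j<d}p_j$ is within $1-2\epsilon+2^{c-d}$ of $f$ at every Boolean point. Its degree is less than $d$, which forces $1-2\epsilon+2^{c-d}>\delta$. Solving for $c$ proves the theorem.
\end{proof}

\subsection{Disjointness and Nondeterminism}

The Disjointness bound of \cite{CA08} follows as it does there, now with a better dependence on $k$.

\begin{corollary}
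For every constant $\epsilon>0$, $R^\epsilon_k(\DISJ_k)=\Omega(n^{1/(k+1)}/k)$.
\end{corollary}

\begin{proof}
Nisan and Szegedy \cite{NS94} showed that $\NOR_m$ has $1/3$-approximate degree $d\ge a\sqrt m$ for an absolute constant $0<a\le1$. Take the largest integer $m$ with $(21k\sqrt m/a)^{k+1}\le n$. If $m\ge1$, Theorem~\ref{thm:main} applies to $\NOR_m$ and $\NOR_n$ and gives $R_k^{5/12}(\DISJ_k)\ge a\sqrt m-\log6$. For bounded $m$ it suffices that every protocol sends at least one bit. Taking the majority of a constant number of runs handles smaller $\epsilon$.
\end{proof}

A common element can be guessed and verified with $O(\log n)$ bits. So the complement of Disjointness lies in $\mathrm{NP}^{CC}_k$ but not in $\mathrm{BPP}^{CC}_k$ for $k=o(\log n/\log\log n)$, which includes the range of \cite{CA08}.

\subsection{A Sharper Bound for Disjointness}\label{sec:sharp}

For Disjointness itself we can do without trees and put complex weights on single coordinates.

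\begin{theorem}\label{thm:sharp}
For all $k\ge2$ and $n\ge1$, $R_k^{1/3}(\DISJ_k)\ge\sqrt n/2^{k+3}-1$.
\end{theorem}

View an input as a Boolean $k\times n$ matrix $X$ with one row on each forehead, and let $X_i$ be its $i$th column. On $\{0,1\}^k$, let $\chi(u)=(-1)^{u_1+\cdots+u_k}$, and let $\NAND$ be $0$ at $1^k$ and $1$ elsewhere. Call $W:\{0,1\}^k\to\mathbb C$ \emph{admissible} if its imaginary part is a multiple of $\chi$ and
\[ |W(u)-\NAND(u)|\le\theta_k:=\frac1{3(2^k-1)}\qquad\text{for all }u. \]
Write $\sigma(W)=\sum_uW(u)$. For admissible $W$ this is a positive real number.

\begin{lemma}[Column Lemma]\label{lem:column}
If $k\ge1$ and $W_1,\ldots,W_n$ are admissible, then every cylinder intersection $\phi$ satisfies
\[ \Big|\sum_X\phi(X)\prod_iW_i(X_i)\Big|\le\prod_i\sigma(W_i). \]
\end{lemma}

\begin{proof}
We use induction on $k$, for all $n\ge0$ at once. If $k=1$, then $\phi$ is constant. Let $k\ge2$. For admissible $W$, $u\in\{0,1\}^{k-1}$ and bits $a,b$, define
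\[ M(u)=W(u,0)+W(u,1),\qquad W^{ab}(u)=W(u,a)\overline{W(u,b)}\big/M(u). \]
The imaginary parts cancel in $M$, and $M\ge1-2\theta_k>0$. Hence $W^{00}$ and $W^{11}$ are nonnegative, and $\sum_{a,b}\sigma(W^{ab})=\sigma(M)=\sigma(W)$. We verify the following claim afterwards.

\begin{claim}\label{claim}
The functions $2W^{01}$ and $2W^{10}$ are admissible on $\{0,1\}^{k-1}$.
\end{claim}

Split $X$ into its last row $s$ and the remaining matrix $Y$, and write $\phi(X)=\phi_0(Y)\psi_s(Y)$ as before. Cauchy--Schwarz over $Y$, with weights $\prod_iM_i(Y_i)$, gives
\[ \Big|\sum_X\phi(X)\prod_iW_i(X_i)\Big|^2\le\Big(\prod_i\sigma(W_i)\Big)\sum_{s,t}\sum_Y\psi_s(Y)\psi_t(Y)\prod_iW_i^{s_it_i}(Y_i). \]
Given $s$ and $t$, fix the columns with $s_i=t_i$ and apply the induction hypothesis to the others, using the claim and cancelling the factors of $2$. Then sum over the fixed columns, whose weights are nonnegative. This bounds the modulus of the sum over $Y$ by $\prod_i\sigma(W_i^{s_it_i})$. These bounds add up over $s,t$ to $\prod_i\sigma(W_i)$.
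\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
The two functions are conjugate, so consider $2W^{01}$. Since $M$ is real, $W^{01}(u)=W(u,0)-|W(u,0)|^2/M(u)$. Its imaginary part is that of $W(u,0)$, a multiple of $\chi(u)$.

Put $\theta=\theta_k$. For $u\ne1^{k-1}$, write $W(u,0)=1+\alpha$ and $W(u,1)=1+\beta$. Then
\[ |2W^{01}(u)-1|=\frac{|\alpha-\beta+2\overline\beta+2\alpha\overline\beta|}{2+\alpha+\beta}\le\frac{2\theta+\theta^2}{1-\theta}. \]
For $u=1^{k-1}$ we have $|2W^{01}(u)|\le2\theta(1+\theta)/(1-2\theta)$. Both bounds are at most $2\theta/(1-3\theta)=\theta_{k-1}$.
\end{proof}

We finish, as in \cite{NS94}, with Markov's inequality: a real polynomial of degree at most $D$ that is bounded in absolute value by $K$ on $[0,1]$ has derivative at most $2D^2K$ in absolute value there.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $N=12(2^k-1)^2$. We may assume $n\ge N$, since otherwise the bound is negative. Let $P$ be the expected output of a protocol of cost $c=R_k^{1/3}(\DISJ_k)$, with output $1$ meaning `disjoint'. Define
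\[ \mu_w=\frac{\NAND+(-1)^k(\theta_kw/4)\,\chi}{2^k-1},\qquad q(w)=\sum_XP(X)\prod_i\mu_w(X_i). \]
By \eqref{eq:protocol} and the Column Lemma, $|q(w)|\le2^c$ when $|w|=4$.

For $0\le w\le1$, $\mu_w$ is a probability distribution with $\mu_w(1^k)=w/N$. Thus $|q|\le1$ on $[0,1]$, and $q(0)\ge2/3$. At $w=N/n$ the input is disjoint with probability at most $1/e$, so $q(N/n)\le\frac1e-\frac23(1-\frac1e)<0$.

Delete from $q$ the terms of degree at least $c+2$. By \eqref{eq:tail}, this changes it by at most $1/12$ on $[0,1]$. The resulting polynomial is bounded by $13/12$ there, and it falls by at least $1/2$ between $0$ and $N/n$. Markov's inequality gives $n/(2N)\le\frac{13}6(c+1)^2$, and so $n\le4^{k+3}(c+1)^2$.
\end{proof}

\end{document}
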